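\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Cayley operators and the Hermitian positivity\\ of Chern--Weil forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Griffiths conjectured in 1969 that the Schur forms of a Griffiths-positive
vector bundle are Hermitian positive. Du has recently found counterexamples
in rank $\ge 9$. We decide the conjecture for every Schur form in every rank:
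it holds for the Segre forms and for no other. It fails already for the second
Chern form of a rank-two bundle on a fourfold. More generally, a set of
partitions is the Schur support of a universally Hermitian-positive
characteristic form if and only if it is an upper set for the dominance order.
We also show that the Schur form $S_\mu$ is Hermitian positive for all bundles
that are $m$-positive in the sense of Demailly if and only if $\mu$ has at
most $m$ rows. The proofs regard the curvature as a matrix over a Grassmann
algebra, which turns each characteristic form into a differential operator of
Cayley type acting on minors.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC) codes:}
32L05 (Primary); 05E10, 15A15, 15A75, 53C55 (Secondary).

\tableofcontents

\section{Introduction}

Let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$ on a complex
manifold of dimension $n$. Let $\Theta$ be $\ii/2\pi$ times its curvature
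matrix, so that the Chern forms are given by
\begin{equation}
   \det(I+\Theta) \;=\; 1+c_1+\cdots+c_r .
\end{equation}
For a partition $\mu$ with at most $r$ rows and conjugate $\mu'$, the
{\em Schur form}\/ is
\begin{equation}\label{eq.schur}
   S_\mu \;=\; \det\bigl(c_{\mu'_i-i+j}\bigr) .
\end{equation}
Thus $S_{(1^k)}=c_k$, while $S_{(k)}$ is the (signed) Segre form.\footnote{
   Many authors label \eqref{eq.schur} by $\mu'$. With our labelling, $S_\mu$
   is the Schur function $s_\mu$ of the Chern roots.}
The nonnegative combinations of the $S_\mu$ are exactly the polynomials that
are numerically nonnegative on all ample bundles \cite{FL}.
Griffiths \cite[p.~247]{Griffiths} conjectured that, when the curvature is
positive in the sense now named after him, they are positive pointwise.
His positive $(k,k)$-forms are the sums of terms
$\ii^{k^2}\xi\wedge\bar\xi$ with $\xi$ a $(k,0)$-form
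\cite[p.~240]{Griffiths}. Following \cite{Fagioli,Du}, we call them
{\em Hermitian positive}.

The conjecture is known for the Segre forms \cite{Guler,DF}, and for all Schur
forms under the stronger hypothesis of Nakano or dual Nakano positivity
\cite{Li,Finski}. In October 2026 Du \cite{Du} disproved it: for every
$r\ge 9$ he constructed a Griffiths-positive bundle of rank $r$ whose top Chern
form is negative somewhere. This leaves the question of which forms obey the
conjecture, and in particular of what happens in low rank and low degree.
The first undecided case is $c_2$. Griffiths' argument for it proceeds by
restriction to surfaces, and so yields only a weaker kind of positivity
(see \cite[\S2]{Fagioli}).

Here we answer this question for all Schur forms and all ranks. The simplest
instance of our construction lives on $\C^4$, with coordinates
$z_1,z_2,w_1,w_2$. The $2\times2$ matrix
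\begin{equation}\label{eq.example}
   \Theta_{ab} \;=\; \ii\,dz_a\wedge d\bar z_b \,+\, \ii\,dw_b\wedge d\bar w_a
\end{equation}
is Griffiths semipositive. Nevertheless, for the symplectic form
$\sigma=dz_1\wedge dw_1+dz_2\wedge dw_2$ one finds
\begin{equation}\label{eq.example2}
   c_2\wedge\sigma\wedge\bar\sigma \;=\; -2\,\omega\wedge\bar\omega ,
   \qquad \omega=dz_1\wedge dw_1\wedge dz_2\wedge dw_2 ,
\end{equation}
and $\omega\wedge\bar\omega$ is a positive volume form. We shall find one such
example for each covering relation of the dominance order, and we shall show
that there are no further obstructions to the set of Schur forms that can occur
in a universally positive polynomial.

Our formalism is related to an idea of Caracciolo, Sokal and Sportiello
\cite[Section~5]{CSS}. They evaluate the Cayley operator $\det(\partial)$ by
writing it as the Berezin integral of a translation of the matrix $X$ by
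$\bar\eta\eta^\T$, a matrix of even Grassmann elements. A curvature matrix is
also a matrix of even Grassmann elements, and we use a similar correspondence in
the opposite direction. It converts a characteristic form $P(\Theta)$ into the
operator $P(\partial)$, applied to the minors of a linear function of $X$.
A Cayley-type identity then evaluates the result.

Section~\ref{sec.statement} contains the statements, together with a comparison
with earlier work. The passage from forms to operators is made in
Section~\ref{sec.cayley}. The positive results are proved in
Section~\ref{sec.positive}, and the counterexamples are constructed in
Sections~\ref{sec.griffiths} and \ref{sec.m}, which are independent of each
other. Section~\ref{sec.open} describes what is left undecided. In
Appendix~\ref{app.glue} we show how a curvature tensor given at one point can be
inserted into a global metric.

\section{Statement of main results}\label{sec.statement}

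{\bf Notation:}
Put $[d]=\{1,\ldots,d\}$. The submatrix of $X$ with rows $I$ and columns $J$
is $X_{IJ}$, and $X_I$ means $X_{II}$. A real $(k,k)$-form at a point can be
written uniquely as
\begin{equation}\label{eq.A}
   \Omega \;=\; \ii^{k^2}\sum_{|I|=|J|=k} A_{IJ}\,dz_I\wedge d\bar z_J
\end{equation}
with $A$ a Hermitian matrix. The form is {\em Hermitian positive}\/ if $A$ is
positive semidefinite. It is {\em strongly positive}\/ if it is a sum of terms
$\ii^{k^2}\xi\wedge\bar\xi$ with $\xi$ decomposable, and
{\em weakly positive}\/ if its restriction to each complex $k$-plane is a
nonnegative volume form. Strong positivity implies Hermitian positivity, which
implies weak positivity. The three notions differ exactly when
$2\le k\le n-2$. Strongly positive forms make up a closed convex cone that is
stable under products \cite{HK,Demailly,Fagioli}.

In a unitary frame at a point, write
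\begin{equation}\label{eq.theta}
   \Theta_{ab} \;=\; \sum_{p,q=1}^n \theta_{ab,pq}\;\ii\,dz_p\wedge d\bar z_q ,
   \qquad \theta_{ba,qp}=\overline{\theta_{ab,pq}} .
\end{equation}
The tensor $\theta$ is {\em $m$-positive}\/ \cite[\S VII.6]{Demailly} if
\begin{equation}\label{eq.mpos}
   \sum_{a,b,p,q}\theta_{ab,pq}\,\tau_{ap}\,\overline{\tau_{bq}} \;>\;0
\end{equation}
for every nonzero $r\times n$ matrix $\tau$ of rank $\le m$, and
{\em $m$-semipositive}\/ if this holds with $\ge$. The case $m=1$ is Griffiths
positivity. There is also a dual notion, in which $\Theta$ is replaced by
$\Theta^\T$. For $m\ge\min(r,n)$ the two notions are Nakano and dual Nakano
positivity. Characteristic forms do not change under transposition, so all our
statements and proofs apply to either notion.

\subsection{Griffiths-positive bundles}

Let $\mathcal P(k,r)$ be the set of partitions of $k\ge1$ with at most $r$ rows.
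We order it by dominance: $\mu\trianglelefteq\nu$ means
$\mu_1+\cdots+\mu_i\le\nu_1+\cdots+\nu_i$ for all $i$. A subset $\mathcal U$
is an {\em upper set}\/ if $\mu\in\mathcal U$ and $\mu\trianglelefteq\nu$ imply
$\nu\in\mathcal U$. Every real polynomial in $c_1,\ldots,c_r$ of weighted
degree $k$ has a unique expansion
\begin{equation}\label{eq.P}
   P \;=\; \sum_{\mu\in\mathcal P(k,r)} a_\mu S_\mu ,
\end{equation}
and its {\em support}\/ is $\{\mu\colon a_\mu\ne0\}$. We say that $P$ is
{\em universally Hermitian positive}\/ if $P(E,h)$ is Hermitian positive for
every Griffiths-positive bundle of rank $r$ on every complex manifold.

\begin{theorem}[supports of universally positive forms]\label{thm.support}
\quad
\begin{itemize}
\item[(a)] Suppose that some coefficient in \eqref{eq.P} is negative, or that
the support of $P$ is not an upper set. Let $E$ be any bundle of rank $r$ that
admits a Griffiths-positive metric, on any manifold of dimension $n\ge k+2$.
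Then $E$ has a Griffiths-positive metric $h$ for which $P(E,h)$ fails to be
Hermitian positive at every point of a nonempty open set.
\item[(b)] Let $\mathcal U\subseteq\mathcal P(k,r)$ be an upper set. The
products $S_{(\mu_1)}S_{(\mu_2)}\cdots$, for $\mu\in\mathcal U$, form a basis
of the span of $\{S_\mu\colon\mu\in\mathcal U\}$. They are strongly positive for
every Griffiths-semipositive bundle, and their sum has support $\mathcal U$.
\end{itemize}
Hence the supports of universally Hermitian-positive polynomials are exactly the
upper sets.
\end{theorem}

Every nonempty upper set contains $(k)$, and $\{(k)\}$ is itself an upper set.
Moreover $a_{(k)}$ is the value of $P$ at $c_1=1$, $c_2=\cdots=c_r=0$. We
therefore obtain:

\begin{corollary}[Griffiths' conjecture, form by form]\label{cor.main}
The Schur form $S_\mu$ is universally Hermitian positive if and only if $\mu$
has one row. More generally, no nonzero $P$ in the ideal $(c_2,\ldots,c_r)$ is
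universally Hermitian positive. For each such $P$ of degree $k$ there are
counterexamples on $\mathcal O(1)^{\oplus r}$ over $\mathbb P^n$ for every
$n\ge k+2$.
\end{corollary}

{\bf Remarks.}
1. The conjecture thus fails in every rank $r\ge2$ and every dimension
$n\ge4$. Both thresholds are optimal. For $r=1$ there are only powers of $c_1$.
For $n\le3$ Hermitian and weak positivity coincide, and the conjecture then
holds for $c_1$ trivially, for $c_2$ and $c_3$ by
\cite{Griffiths,Fagioli,Wan26}, and for the Segre forms by \cite{Guler}.
The remaining form $S_{(2,1)}$ is an average of products of $c_1$ and $c_2$ of
principal submatrices, by \eqref{eq.average} below.

2. The counterexamples of Theorem~\ref{thm.support}(a) are sums of a
Nakano-semipositive tensor and a dual-Nakano-semipositive tensor. Each summand
by itself satisfies the conjecture.

\medskip

In degree two we can describe the whole cone.

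\begin{proposition}[degree two]\label{prop.two}
Let $r\ge2$. The form $a\,(c_1^2-c_2)+b\,c_2$ is universally Hermitian positive
if and only if $0\le (r-1)\,b\le (r+1)\,a$. In that case it is always strongly
positive.
\end{proposition}

\subsection{Bundles that are $m$-positive}

The next theorem says exactly how much positivity each Schur form requires.

\begin{theorem}[sharp order of positivity]\label{thm.m}
Let $\mu\in\mathcal P(k,r)$ have exactly $\ell$ rows, and let $m\ge1$.
\begin{itemize}
\item[(a)] If $\ell\le m$, then $S_\mu(E,h)$ is strongly positive for every
$m$-semipositive bundle of rank $r$.
\item[(b)] Suppose that $\ell>m$. Let $E$ be any bundle of rank $r$ that admits
an $m$-positive metric, on any manifold of dimension $n\ge k\ell$. Then $E$ has
an $m$-positive metric $h$ for which $S_\mu(E,h)$ fails to be Hermitian
positive at every point of a nonempty open set.
\end{itemize}
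\end{theorem}

Taking $\mu=(1^r)$, we see that the Nakano hypothesis in the theorems of Li and
Finski cannot be relaxed even to $(r-1)$-positivity.

\subsection{Historical remarks}\label{sec.history}

Much of the recent literature concerns the variant of the conjecture in which
only weak positivity is required. It holds for $c_2$
\cite{Griffiths,Fagioli}, for $c_3$ \cite{Wan26}, and for certain decomposably
positive bundles \cite{Wan23}. Du's examples \cite{Du} are of top degree, so
they refute this variant too. Our counterexamples concern Hermitian positivity
only. In that setting they lower the rank from nine to two and cover every
partition with more than one row.

Finski \cite{Finski} related the weak variant to positive linear maps and a
``double mixed discriminant''. This is the top-degree case of
Lemma~\ref{lem.translate} below, and positive maps and apolarity also appear in
\cite{Du}. Forms that are weakly but not Hermitian positive go back to Harvey
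and Knapp \cite{HK}. Chen \cite{Chen} has shown that a different pointwise
property, the Hodge--Riemann property, can fail for determinants of curvature
matrices even under Nakano positivity.

The positive halves of our theorems are the less novel ones. The case $m=1$ of
Theorem~\ref{thm.m}(a) is due to Guler \cite{Guler} and Diverio and Fagioli
\cite{DF}. For $m\ge r$, Hermitian positivity is due to Li \cite{Li} and Finski
\cite{Finski}, following Bott and Chern \cite{BC}.

Two devices are borrowed from quantum information theory. Transposing one block,
as in \eqref{eq.example}, is the partial-transpose test of Peres \cite{Peres},
and Proposition~\ref{prop.two} parallels Werner's description of the separable
unitarily invariant states \cite{Werner}. The map $X\mapsto m(\tr X)I-X$ of
Section~\ref{sec.m} goes back to Choi \cite{Choi}, and was used to detect
Schmidt number by Terhal and Horodecki \cite{TH}.

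\subsection{Some algebraic preliminaries}\label{sec.prelim}

We identify $S_\mu$ with the polynomial $s_\mu(X)$, the Schur function of the
eigenvalues of an $r\times r$ matrix $X$. Then $P$ is a polynomial in the
entries of $X$, and $P(E,h)=P(\Theta)$.

We use the following standard facts \cite{FH,Macdonald}. Let $\Pi_\mu$ be the
orthogonal projection of $(\C^r)^{\otimes k}$ onto its $GL(r)$-isotypic component
of highest weight $\mu$. Let $\chi^\mu$ be the irreducible character of the
symmetric group, and $f^\mu=\chi^\mu(1)$. Then
\begin{equation}\label{eq.frobenius}
   \Pi_\mu \;=\; \frac{f^\mu}{k!}\sum_{\pi}\chi^\mu(\pi)\,\pi ,
   \qquad
   s_\mu(X) \;=\; \frac{1}{f^\mu}\,\tr\bigl(\Pi_\mu X^{\otimes k}\bigr) .
\end{equation}
For $I\subseteq[r]$, let $e_I$ be the wedge product of the basis vectors $e_a$,
$a\in I$, taken in increasing order and regarded as a unit vector of
$(\C^r)^{\otimes|I|}$. Then $\langle e_I,X^{\otimes|I|}e_J\rangle=\det X_{IJ}$.
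For a partition $\mu$ of $k$, put
\begin{equation}\label{eq.Delta}
   v_\mu \;=\; e_{[\mu'_1]}\otimes e_{[\mu'_2]}\otimes\cdots ,
   \qquad
   \Delta_\mu(X) \;=\; \langle v_\mu,X^{\otimes k}v_\mu\rangle
      \;=\; \prod_c\det X_{[\mu'_c]} .
\end{equation}
The vector $v_\mu$ is a highest-weight vector, and it generates an irreducible
module $V_\mu$. Schur orthogonality gives, for normalized Haar measure,
\begin{equation}\label{eq.average}
   \int_{U(r)}\Delta_\mu(UXU^*)\,dU \;=\; \frac{s_\mu(X)}{\dim V_\mu} .
\end{equation}
We write $\epsilon_1,\ldots,\epsilon_r$ for the standard weights, $(1^d)$ for
$\epsilon_1+\cdots+\epsilon_d$, and $\mathsf E_{ab}$ for the standard generators
of $\mathfrak{gl}(r)$.

Finally, we need Brylawski's description of the dominance order
\cite{Brylawski}. If $\mu^+$ covers $\mu$, then
\begin{equation}\label{eq.cover}
   \mu^+=\mu+\epsilon_i-\epsilon_j \ \hbox{ with } i<j,
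   \qquad\hbox{where either } j=i+1 \hbox{ or } \mu_i=\mu_j .
\end{equation}

\section{Characteristic forms as Cayley operators}\label{sec.cayley}

To the tensor \eqref{eq.theta} we attach the linear map $H$ from $r\times r$ to
$n\times n$ matrices given by
\begin{equation}
   H(X)_{pq} \;=\; \sum_{a,b}X_{ab}\,\theta_{ab,pq} .
\end{equation}
The tensor is Griffiths semipositive exactly when $H$ sends positive
semidefinite matrices to positive semidefinite matrices. We shall specify
tensors by their maps $H$. Let $\partial=(\partial/\partial X_{ab})$.

\begin{lemma}[translation formula for forms]\label{lem.translate}
Let $P$ be homogeneous of degree $k$. Then the matrix \eqref{eq.A} of the form
$P(\Theta)$ is
\begin{equation}\label{eq.translate}
   A_{IJ} \;=\; P(\partial)\,\det H(X)_{IJ} .
\end{equation}
\end{lemma}

\begin{proof}
The $\Theta_{ab}$ are commuting nilpotent elements of the Grassmann algebra
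generated by the $dz_p$ and $d\bar z_q$. Hence
\[
   P(\Theta) \;=\;
   P(\partial)\exp\Bigl(\sum_{a,b}X_{ab}\Theta_{ab}\Bigr)\Big|_{X=0},
\]
as one checks on monomials. The exponent equals
$\sum_{p,q}H(X)_{pq}\,\ii\,dz_p\wedge d\bar z_q$. Its $k$th power divided by
$k!$ is
$\ii^{k^2}\sum_{I,J}\det H(X)_{IJ}\,dz_I\wedge d\bar z_J$,
and this is the only term of the exponential that contributes.
\end{proof}

For $H(X)=X$ and $P=\det$, the matrix $\Theta$ is the rank-one Grassmann matrix
of \cite{CSS}, and \eqref{eq.translate} amounts to the case $s=1$ of Cayley's
identity, $\det(\partial)\det X=r!$. We shall need the extension of this
identity to all Schur functions. It is a standard consequence of
\eqref{eq.frobenius}.

\begin{lemma}[Cayley identity for tensor powers]\label{lem.cayley}
For $P$ as in \eqref{eq.P}, we have
\begin{equation}\label{eq.cayley}
   P(\partial)\,X^{\otimes k} \;=\; \widehat P ,
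   \qquad\hbox{where}\qquad
   \widehat P \;=\; \sum_\mu a_\mu\,\frac{k!}{f^\mu}\,\Pi_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be any matrix acting on $(\C^r)^{\otimes k}$. There are $k!$ ways to
assign $k$ derivatives to the $k$ factors of an entry of $X^{\otimes k}$, and
summing over them gives
\[
   \tr\bigl(B\,\partial^{\otimes k}\bigr)\,X^{\otimes k}
   \;=\; \sum_\pi \pi B^\T\pi^{-1} .
\]
Take $B=\Pi_\mu/f^\mu$. This matrix is symmetric and commutes with all
permutations, so the sum is $k!\,B$. Now use \eqref{eq.frobenius}.
\end{proof}

\begin{corollary}\label{cor.blocks}
Suppose that $H=H_1\oplus\cdots\oplus H_k$ is block-diagonal with $k$ blocks.
Then the principal submatrix of $A$ indexed by the sets with one element in each
block is $(H_1\otimes\cdots\otimes H_k)(\widehat P)$.
\end{corollary}

\begin{proof}
For such sets $I$ and $J$, the minor $\det H(X)_{IJ}$ is an entry of
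$H_1(X)\otimes\cdots\otimes H_k(X)$. Apply Lemmas~\ref{lem.translate} and
\ref{lem.cayley}.
\end{proof}

The last lemma of this section reduces the negative halves of our theorems to
linear algebra.

\begin{lemma}\label{lem.reduce}
Suppose that there is an $m$-semipositive tensor of rank $r$ in dimension $n_0$
for which $P(\Theta)$ is not Hermitian positive. Let $E$ be a bundle of rank $r$
that admits an $m$-positive metric, on a manifold of dimension $n\ge n_0$. Then
$E$ has an $m$-positive metric for which $P(E,h)$ fails to be Hermitian positive
at every point of a nonempty open set.
\end{lemma}

\begin{proof}
Extend the tensor by zero to dimension $n$. The old matrix $A$ is a principal
submatrix of the new one, so the latter has a negative eigenvalue. Adding
$\varepsilon\,\delta_{ab}\delta_{pq}$ makes the tensor $m$-positive, and the
negative eigenvalue persists if $\varepsilon>0$ is small. By
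Lemma~\ref{lem.glue}, the resulting tensor is the curvature at one point of an
$m$-positive metric on $E$. The negative eigenvalue persists near that point by
continuity.
\end{proof}

\section{Proofs of positivity by Gaussian representation}\label{sec.positive}

\begin{proof}[Proof of Theorem~\ref{thm.m}(a)]
We first show that $\det\Theta_{[d]}$ is strongly positive for $d\le m$.
A matrix $\tau$ supported on the first $d$ rows has rank at most $m$. So the
Hermitian form \eqref{eq.mpos} is positive semidefinite on such matrices, and
there are $(1,0)$-forms $\xi^s_a$ with
\[
   \Theta_{ab} \;=\; \sum_s \ii\,\xi^s_a\wedge\bar\xi^s_b \qquad (a,b\le d).
\]
Put $\xi_a=\sum_s g_s\xi^s_a$, where the $g_s$ are independent standard complex
Gaussian variables. By Wick's theorem,
\[
   \mathbb E\,\prod_{a=1}^d\bigl(\ii\,\xi_a\wedge\bar\xi_a\bigr)
   \;=\; \sum_\pi\sgn(\pi)\prod_{a=1}^d\Theta_{a\pi(a)}
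   \;=\; \det\Theta_{[d]} .
\]
The sign comes from moving each $\bar\xi_{\pi(a)}$ next to the $\xi_a$ with which
it is contracted. The left-hand side is an average of strongly positive forms,
which proves the claim.

The same applies to $U\Theta U^*$ for any unitary $U$, since this matrix is again
$m$-semipositive. All columns of $\mu$ have length at most $\ell\le m$, so
$\Delta_\mu(U\Theta U^*)$ is a product of strongly positive forms. The polynomial
identity \eqref{eq.average} remains valid when $X$ is replaced by $\Theta$, and
it exhibits $S_\mu$ as a positive multiple of the average of these products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.support}(b)]
The Segre forms are strongly positive by the case $m=1$ just proved, and hence so
are their products. We have
\[
   s_{(\mu_1)}s_{(\mu_2)}\cdots \;=\;
   \sum_{\nu\trianglerighteq\mu}K_{\nu\mu}\,s_\nu ,
\]
where the Kostka numbers satisfy $K_{\mu\mu}=1$ and $K_{\nu\mu}\ge0$
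\cite[\S I.6]{Macdonald}. If $\mu$ lies in the upper set $\mathcal U$, so does
every $\nu$ in this sum. The transition matrix on $\mathcal U$ is therefore
unitriangular with nonnegative entries, and both remaining assertions follow.
\end{proof}

\section{Proofs of non-positivity: Griffiths-positive bundles}
\label{sec.griffiths}

\subsection{The second Chern form}

We begin with \eqref{eq.example}, since it shows the mechanism clearly. Here
$H(X)=X\oplus X^\T$, which preserves positive semidefiniteness. Let $I$ and $J$
be the index sets of $dz_1\wedge dw_1$ and $dz_2\wedge dw_2$. By
Lemma~\ref{lem.translate},
\[
   \begin{pmatrix} A_{II}&A_{IJ}\\ A_{JI}&A_{JJ}\end{pmatrix}
   \;=\;\det(\partial)
   \begin{pmatrix} X_{11}^2&X_{12}X_{21}\\ X_{21}X_{12}&X_{22}^2\end{pmatrix}
   \;=\;\begin{pmatrix}0&-1\\-1&0\end{pmatrix},
\]
which gives \eqref{eq.example2}. The point is that a diagonal entry of $A$
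vanishes while another entry in the same row does not. We now reproduce this
pattern for an arbitrary covering relation.

\subsection{The general case}

Let $\mu^+$ cover $\mu\in\mathcal P(k,r)$, with $i$ and $j$ as in
\eqref{eq.cover}. Since $\mu^+$ is a partition, we have $\mu_j>\mu_{j+1}$, and
also $\mu_{i-1}>\mu_i$ if $i>1$. So $\mu$ has a column of length $j$, and a
column of length $i-1$ if $i>1$. Removing these columns leaves a partition
$\alpha$ with
\begin{equation}\label{eq.alpha}
   \mu \;=\; \alpha+(1^{i-1})+(1^j), \qquad
   \mu^+ \;=\; \alpha+(1^i)+(1^{j-1}) .
\end{equation}
Consider the submodule
\[
   W \;=\; V_\alpha\otimes{\textstyle\bigwedge^i}\C^r
            \otimes{\textstyle\bigwedge^{j-1}}\C^r
   \;\subseteq\;(\C^r)^{\otimes k} .
\]
It contains the unit vectors
\begin{align}
   t   &= v_\alpha\otimes e_{[i]}\otimes e_{[j-1]} , \\
   u_b &= v_\alpha\otimes e_{[i-1]\cup\{b\}}\otimes e_{[j]\setminus\{b\}}
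          \qquad (i\le b\le j).
\end{align}
The vector $t$ is a highest-weight vector of weight $\mu^+$. The $u_b$ are
mutually orthogonal and have weight $\mu$.

\begin{lemma}\label{lem.overlap}
We have $\Pi_\nu u_b=0$ unless $\nu\in\{\mu,\mu^+\}$. Moreover
$\langle u_i,\Pi_\mu u_j\rangle\ne0$.
\end{lemma}

\begin{proof}
Every irreducible constituent $V_\nu$ of $W$ has $\nu\trianglelefteq\mu^+$, and
$V_{\mu^+}$ occurs exactly once, as the submodule generated by $t$. If $\mu$ is a
weight of $V_\nu$, then $\mu\trianglelefteq\nu$. Since $\mu^+$ covers $\mu$, the
first assertion follows. Thus $\Pi_\mu+\Pi_{\mu^+}$ is the identity on the weight
space $W_\mu$. On that space, $\Pi_\mu$ is the orthogonal projection onto the
highest-weight vectors. We now treat the two cases of \eqref{eq.cover}.

{\em Case 1: $j=i+1$.}
Here $\mu^+-\mu$ is a simple root. So the weight space of weight $\mu$ in
$V_{\mu^+}$ is spanned by
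\[
   y \;=\; \mathsf E_{i+1,i}\,t
     \;=\; u_i+u_j+(\mathsf E_{i+1,i}\,v_\alpha)\otimes e_{[i]}\otimes e_{[i]} .
\]
The three summands are orthogonal. Therefore
\[
   \langle u_i,\Pi_\mu u_j\rangle
   \;=\; -\langle u_i,\Pi_{\mu^+}u_j\rangle \;=\; -\|y\|^{-2}\;\ne\;0 .
\]

{\em Case 2: $\mu_i=\mu_j$.}
By \eqref{eq.alpha} we have $\alpha_i=\cdots=\alpha_j$, so $v_\alpha$ is
annihilated by the lowering operators $\mathsf E_{c+1,c}$ with $i\le c<j$.
Now $\mu^+-\mu$ is the sum of the corresponding simple roots. It follows that
every vector of $W_\mu$ has first factor $v_\alpha$. The other two factors must
have total weight $(1^{i-1})+(1^j)$, so $u_i,\ldots,u_j$ is an orthonormal basis
of $W_\mu$.

For $i\le c<j$, the raising operator $\mathsf E_{c,c+1}$ sends both $u_c$ and
$u_{c+1}$ to
\[
   v_\alpha\otimes e_{[i-1]\cup\{c\}}\otimes e_{[j]\setminus\{c+1\}} ,
\]
and it annihilates the other $u_b$. The remaining simple raising operators
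annihilate all the $u_b$. Hence the highest-weight vectors in $W_\mu$ are the
multiples of $\sum_b(-1)^bu_b$, and
\[
   \langle u_i,\Pi_\mu u_j\rangle \;=\; \frac{(-1)^{j-i}}{j-i+1}\;\ne\;0 .
   \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.support}(a)]
By Lemma~\ref{lem.reduce} it is enough to find a Griffiths-semipositive tensor,
in dimension at most $k+2$, for which $A$ is not positive semidefinite.

Suppose first that $a_\mu<0$ for some $\mu$. Take
$H(X)=\bigoplus_c X_{[\mu'_c]}$, in dimension $k$. Then $A$ is the scalar
\[
   P(\partial)\Delta_\mu \;=\; \langle v_\mu,\widehat P\,v_\mu\rangle
   \;=\; a_\mu\,k!/f^\mu \;<\;0 .
\]

Suppose instead that the support is not an upper set. Following a saturated chain
from a partition in the support up to one outside it, we find a covering pair
with $a_\mu\ne0$ and $a_{\mu^+}=0$. With $\alpha,i,j$ as above, define
\begin{equation}\label{eq.H}
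   H(X) \;=\; \Bigl(\bigoplus_c X_{[\alpha'_c]}\Bigr)
      \,\oplus\, X_{[i]\cup\{j\}} \,\oplus\, \bigl(X_{[j]}\bigr)^\T .
\end{equation}
This map preserves positive semidefiniteness. Its values are matrices of size
$|\alpha|+(i+1)+j=k+2$.

Let $I$ and $J$ be the following index sets of cardinality $k$. Both contain all
indices of the blocks belonging to $\alpha$. In the last two blocks, $I$ consists
of $[i]$ and $[j-1]$ respectively, while $J$ consists of $[i-1]\cup\{j\}$ and
$[j]\setminus\{i\}$. Then
\begin{align*}
   \det H(X)_{II} &= \Delta_\alpha(X)\,\det X_{[i]}\,\det X_{[j-1]}
        \;=\; \langle t,X^{\otimes k}t\rangle , \\
   \det H(X)_{IJ} &= \Delta_\alpha(X)\,\det X_{[i],\,[i-1]\cup\{j\}}\,
        \det X_{[j]\setminus\{i\},\,[j-1]}
        \;=\; \langle u_i,X^{\otimes k}u_j\rangle .
\end{align*}
In the second line, the transposition in \eqref{eq.H} has exchanged the rows and
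columns of the last minor. Lemmas~\ref{lem.translate}, \ref{lem.cayley} and
\ref{lem.overlap} now give
\[
   A_{II} \;=\; a_{\mu^+}\,\frac{k!}{f^{\mu^+}} \;=\;0 ,
   \qquad
   A_{IJ} \;=\; a_\mu\,\frac{k!}{f^\mu}\,\langle u_i,\Pi_\mu u_j\rangle
   \;\ne\;0 .
\]
So $A$ has a negative principal minor of order two.
\end{proof}

\subsection{The cone in degree two}

\begin{proof}[Proof of Proposition~\ref{prop.two}]
Here $P=aS_{(2)}+bS_{(1,1)}$ and $\widehat P=2a\,\Pi_{(2)}+2b\,\Pi_{(1,1)}$.
Suppose that $P$ is universally Hermitian positive. Then $b\ge0$ by
Theorem~\ref{thm.support}(a). Take $H(X)=X\oplus X^\T$ and
$w=\sum_c e_c\otimes e_c$. If $F$ denotes the flip of the two tensor factors,
then
\[
   \langle w,(X\otimes X^\T)w\rangle \;=\; \tr X^2
   \;=\; \tr\bigl(F\,X^{\otimes2}\bigr) .
\]
Corollary~\ref{cor.blocks} and Lemma~\ref{lem.reduce} therefore force
\[
   0 \;\le\; \tr\bigl(F\widehat P\bigr) \;=\; r\,[(r+1)a-(r-1)b] .
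\]

Conversely, Schur's lemma applied to the average of $(UXU^*)^{\otimes2}$ gives
\[
   \int_{U(r)}(U\Theta U^*)_{11}\wedge(U\Theta U^*)_{22}\,dU
   \;=\; \frac{S_{(2)}}{r(r+1)}+\frac{S_{(1,1)}}{r(r-1)} .
\]
The integrand is a product of two positive $(1,1)$-forms. Hence
$(r-1)S_{(2)}+(r+1)S_{(1,1)}$ is strongly positive. This form and $S_{(2)}$
generate the stated cone.
\end{proof}

\section{Proof of non-positivity: $m$-positive bundles}\label{sec.m}

For $m\ge2$ the transposition in \eqref{eq.H} is no longer available. We replace
it by the map
\begin{equation}
   \Lambda(Y) \;=\; m\,(\tr Y)\,I-Y
\end{equation}
on $\ell\times\ell$ matrices. For this map the Hermitian form \eqref{eq.mpos} is
$m\|\tau\|^2-|\tr\tau|^2$, where $\|\cdot\|$ is the Hilbert--Schmidt norm. This
is nonnegative when $\tau$ has rank at most $m$, so $\Lambda$ is
$m$-semipositive. The identity map gives the form $|\tr\tau|^2$, and is
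$m$-semipositive as well.

Let $\mu$ have exactly $\ell\ge2$ rows, and put $\nu=\mu-\epsilon_\ell$. In this
section $V_\nu\subseteq(\C^\ell)^{\otimes(k-1)}$ is a module over $GL(\ell)$.
By Pieri's rule, $V_\nu\otimes\C^\ell$ contains $V_\mu$ exactly once.

\begin{lemma}\label{lem.schmidt}
Let $u=\sum_{b=1}^\ell y_b\otimes e_b$ be a highest-weight vector of weight $\mu$
in $V_\nu\otimes\C^\ell$. Then $y_1,\ldots,y_\ell$ are nonzero and mutually
orthogonal.
\end{lemma}

\begin{proof}
The vector $y_b$ has weight $\mu-\epsilon_b$, and this gives orthogonality.
The equation $\mathsf E_{c,c+1}u=0$ says that
\[
   \mathsf E_{c,c+1}\,y_c=-y_{c+1} , \qquad
   \mathsf E_{c,c+1}\,y_b=0 \quad (b\ne c).
\]
If $b$ is the largest index with $y_b\ne0$, it follows that $y_b$ is a
highest-weight vector of $V_\nu$. Then $\mu-\epsilon_b=\nu$, so $b=\ell$.
The first equation also shows that $y_c=0$ implies $y_{c+1}=0$. Hence no $y_c$
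vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.m}(b)]
For $x>1$ let $D=\diag(x^\ell,x^{\ell-1},\ldots,x)$, and put
$Y=D\,X_{[\ell]}\,D$. Define
\[
   H(X) \;=\; \underbrace{Y\oplus\cdots\oplus Y}_{k-1}\,\oplus\,\Lambda(Y) ,
\]
in dimension $k\ell$. Passing to a submatrix of $\tau$, or rescaling its rows,
does not increase its rank. So $H$ is $m$-semipositive.

On polynomials that involve only $X_{[\ell]}$, the operator $s_\mu(\partial)$
acts as $s_\mu(\partial_{[\ell]})$. By Corollary~\ref{cor.blocks}, the matrix $A$
of $S_\mu(\Theta)$ therefore has the principal submatrix
\begin{equation}\label{eq.sub}
   \frac{k!}{f^\mu}\,\bigl(\id^{\otimes(k-1)}\otimes\Lambda\bigr)
      \bigl(D^{\otimes k}\,\Pi_\mu\,D^{\otimes k}\bigr) ,
\end{equation}
acting on $(\C^\ell)^{\otimes k}$. We compress it to $V_\nu\otimes\C^\ell$.
This subspace is invariant under $D^{\otimes k}$ and $\Pi_\mu$. The compression
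acts on the first $k-1$ factors only, so it commutes with the application of
$\Lambda$ to the last factor.

On $V_\nu\otimes\C^\ell$, the operator $\Pi_\mu$ projects onto a single copy of
$V_\mu$. On that copy $D^{\otimes k}$ acts by powers of $x$. The largest power,
say $x^N$, occurs only on the highest-weight line. Hence
\[
   x^{-2N}\,D^{\otimes k}\,\Pi_\mu\,D^{\otimes k}\;\longrightarrow\;uu^*
   \qquad (x\to\infty)
\]
on $V_\nu\otimes\C^\ell$, where $u=\sum_b y_b\otimes e_b$ is a unit
highest-weight vector. We have
\[
   (\id\otimes\Lambda)(uu^*) \;=\; m\sum_b y_by_b^*\otimes I\;-\;uu^* .
\]
By Lemma~\ref{lem.schmidt} we may take $w=\sum_b\|y_b\|^{-2}\,y_b\otimes e_b$,
and then
\[
   \bigl\langle w,(\id\otimes\Lambda)(uu^*)\,w\bigr\rangle
   \;=\; m\ell-\ell^2 \;<\;0 .
\]
So \eqref{eq.sub} is not positive semidefinite when $x$ is large.
Lemma~\ref{lem.reduce} completes the proof.
\end{proof}

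\section{Questions on the full cone}\label{sec.open}

Theorem~\ref{thm.support} says which faces of the Fulton--Lazarsfeld cone contain
a universally Hermitian-positive form in their relative interior. It also says
that such forms make up a cone of full dimension in each of these faces. For
$k\ge3$ we have not determined the inequalities that define this cone.

Our method does give an exact, though implicit, description. The polynomial $P$
is universally Hermitian positive if and only if
\begin{equation}\label{eq.criterion}
   (H_1\otimes\cdots\otimes H_k)(\widehat P)\ \hbox{ is positive semidefinite}
\end{equation}
for all maps $H_1,\ldots,H_k$ that preserve positive semidefiniteness. Necessity
follows from Corollary~\ref{cor.blocks} and Lemma~\ref{lem.reduce}. For
sufficiency, note that by Lemmas~\ref{lem.translate} and \ref{lem.cayley} the
matrix $A$ is the compression of $H^{\otimes k}(\widehat P)$ to the antisymmetric
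tensors. It would be interesting to know whether \eqref{eq.criterion} can be
tested on identity maps and transpositions alone, as happens for $k=2$. We also do
not know the analogue of Theorem~\ref{thm.support} for $m$-positive bundles with
$m\ge2$.

Finally, our counterexamples rely on test vectors that are not decomposable.
They therefore do not decide which Schur forms are always weakly positive.

\appendix

\section{Prescribing the curvature at a point}\label{app.glue}

The following is the usual logarithmic cutoff argument. We include it so that the
global statements are proved in full.

\begin{lemma}\label{lem.glue}
Let $E$ carry an $m$-positive metric, let $o$ be a point of the base, and let
$\theta^1$ be any $m$-positive tensor of the corresponding size. Then $E$ has an
$m$-positive metric whose curvature tensor at $o$ is $\theta^1$.
\end{lemma}

\begin{proof}
Choose coordinates centred at $o$, and let $\theta^0$ be the curvature tensor of
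the given metric there. For $s=0,1$ put
$Q^s_{ab}(z)=2\pi\sum_{p,q}\theta^s_{ab,pq}\,z_p\bar z_q$. In a normal
holomorphic frame \cite[\S V.12]{Demailly}, the Gram matrix of the given metric is
$G=I-Q^0+O(|z|^3)$. Its curvature matrix is
$(\ii/2\pi)\,\bar\partial(\partial G\,G^{-1})$, where $\partial$ now denotes the
Dolbeault operator.

Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ that equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. For small $\varepsilon>0$ put
\[
   \chi_\varepsilon(z)=\chi\Bigl(\frac{\log|z|}{\log\varepsilon}\Bigr), \qquad
   G_\varepsilon \;=\; G-\chi_\varepsilon\,(Q^1-Q^0) .
\]
Then $\chi_\varepsilon=0$ for $|z|\ge\varepsilon$ and $\chi_\varepsilon=1$ for
$|z|\le\varepsilon^2$. Its derivatives of order $d=1,2$ are
$O(|z|^{-d}/|\log\varepsilon|)$. On the ball $|z|\le\varepsilon$ we have
$G_\varepsilon=I+O(\varepsilon^2)$, and the first derivatives of $G_\varepsilon$
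are $O(\varepsilon)$. So $G_\varepsilon$ is a metric, and on this ball its
curvature tensor is
\[
   (1-\chi_\varepsilon)\,\theta^0+\chi_\varepsilon\,\theta^1
   +O\bigl(1/|\log\varepsilon|\bigr) ,
\]
uniformly in $z$. At $z=0$ it is exactly $\theta^1$.

The $m$-positive tensors form an open convex cone, and the segment from
$\theta^0$ to $\theta^1$ is a compact subset of it. Hence $G_\varepsilon$ is
$m$-positive on the ball when $\varepsilon$ is small. Outside the ball it
coincides with the given metric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R. Bott, S.S. Chern, Hermitian vector bundles and the
equidistribution of the zeroes of their holomorphic sections,
Acta Math. 114 (1965) 71--112.

\bibitem{Brylawski} T. Brylawski, The lattice of integer partitions,
Discrete Math. 6 (1973) 201--219.

\bibitem{CSS} S. Caracciolo, A.D. Sokal, A. Sportiello,
Algebraic/combinatorial proofs of Cayley-type identities for derivatives of
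determinants and pfaffians, Adv. Appl. Math. 50 (2013) 474--594.

\bibitem{Chen} Z. Chen, Nakano-positive determinants outside the
Hodge--Riemann cone, arXiv:2609.07964.

\bibitem{Choi} M.-D. Choi, Positive linear maps on $C^*$-algebras,
Canad. J. Math. 24 (1972) 520--529.

\bibitem{Demailly} J.-P. Demailly, Complex Analytic and Differential Geometry,
online book, Universit\'e de Grenoble, 2012.

\bibitem{DF} S. Diverio, F. Fagioli, Pointwise universal Gysin formulae and
applications towards Griffiths' conjecture, arXiv:2009.14587.

\bibitem{Du} Y.-H. Du, Griffiths positivity does not imply positivity of the top
Chern form, arXiv:2610.05931.

\bibitem{Fagioli} F. Fagioli, A note on Griffiths' conjecture about the
positivity of Chern--Weil forms, arXiv:2012.12815.

\bibitem{Finski} S. Finski, On characteristic forms of positive vector bundles,
mixed discriminants and pushforward identities, arXiv:2009.13107.

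\bibitem{FH} W. Fulton, J. Harris, Representation Theory: A First Course,
Springer-Verlag, New York, 1991.

\bibitem{FL} W. Fulton, R. Lazarsfeld, Positive polynomials for ample vector
bundles, Ann. Math. 118 (1983) 35--60.

\bibitem{Griffiths} P.A. Griffiths, Hermitian differential geometry, Chern
classes, and positive vector bundles, in Global Analysis (Papers in Honor of
K. Kodaira), Univ. Tokyo Press, Tokyo, 1969, pp.~185--251.

\bibitem{Guler} D. Guler, On Segre forms of positive vector bundles,
Canad. Math. Bull. 55 (2012) 108--113.

\bibitem{HK} R. Harvey, A.W. Knapp, Positive $(p,p)$ forms, Wirtinger's
inequality, and currents, in Value Distribution Theory, Part A,
Dekker, New York, 1974, pp.~43--62.

\bibitem{Li} P. Li, Nonnegative Hermitian vector bundles and Chern numbers,
Math. Ann. 380 (2021) 21--41.

\bibitem{Macdonald} I.G. Macdonald, Symmetric Functions and Hall Polynomials,
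2nd ed., Clarendon Press, Oxford, 1995.

\bibitem{Peres} A. Peres, Separability criterion for density matrices,
Phys. Rev. Lett. 77 (1996) 1413--1415.

\bibitem{TH} B.M. Terhal, P. Horodecki, Schmidt number for density matrices,
Phys. Rev. A 61 (2000) 040301.

\bibitem{Wan23} X. Wan, Positivity of Schur forms for strongly decomposably
positive vector bundles, arXiv:2301.03950.

\bibitem{Wan26} X. Wan, Positivity of the third Chern form for Griffiths
positive vector bundles, arXiv:2601.10424.

\bibitem{Werner} R.F. Werner, Quantum states with Einstein--Podolsky--Rosen
correlations admitting a hidden-variable model,
Phys. Rev. A 40 (1989) 4277--4281.

\end{thebibliography}

\end{document}
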